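\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\title[A short construction of measurable holomorphic motions]{A short construction of measurable holomorphic motions for Julia sets of endomorphisms of $\Pj^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Berteloot and Bianchi: a holomorphic motion of the repelling $J$-cycles of a family of endomorphisms of $\Pj^k$ yields a measurable holomorphic motion of the Julia sets and a unique structural web. The proof needs neither bifurcation theory nor estimates on inverse branches.
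\end{abstract}

\maketitle

{\small\noindent\emph{Key Words}: holomorphic motion, structural web, Lyapunov exponents.}

\section{Introduction and results}

For rational maps of the Riemann sphere, Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{Ly} showed that a holomorphic motion of the repelling cycles extends to the whole Julia set. Berteloot and Bianchi \cite{BB} found a counterpart in higher dimension, where the motion is defined on a set of full measure. This note derives their theorem directly from the classical theory of a single endomorphism.

Throughout, $M$ is a connected complex manifold and $f(\la,z)=(\la,f_\la(z))$ is a holomorphic self-map of $M\times\Pj^k$, each $f_\la$ having algebraic degree $d\ge2$. We call $f$ a \emph{holomorphic family of endomorphisms}. We write $\mu_\la$ for the measure of maximal entropy of $f_\la$ and $J_\la$ for its support, the \emph{Julia set}. Let $R_n(\la)$ be the set of repelling fixed points of $f_\la^n$ lying in $J_\la$.

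\begin{defn}\label{DefCyc}
The \emph{repelling $J$-cycles move holomorphically over $M$} if for each $n\ge1$ there is a finite set $\cR_n$ of holomorphic maps $M\to\Pj^k$ with $\{\rho(\la):\rho\in\cR_n\}=R_n(\la)$ for all $\la\in M$.
\end{defn}

These maps form a normal family, and the graphs of their limits fill the Julia sets. When $k=1$, Hurwitz's theorem prevents two such graphs from crossing. This argument is not available when $k>1$, and one first glues the measures $\mu_\la$ together by graphs which are allowed to cross. Following \cite{BB}, let $\cJ$ be the set of holomorphic maps $\gamma:M\to\Pj^k$ with $\gamma(\la)\in J_\la$ for all $\la$. Local uniform convergence makes $\cJ$ a separable, completely metrizable space. We denote the graph of $\gamma$ by $\Gamma_\gamma$ and define continuous maps $\cF:\cJ\to\cJ$ and $p_\la:\cJ\to J_\la$ by
\[
(\cF\gamma)(\la):=f_\la(\gamma(\la)),\qquad p_\la(\gamma):=\gamma(\la).
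\]

\begin{defn}
A \emph{structural web} is an $\cF$-invariant Borel probability measure $\cM$ on $\cJ$ with $p_{\la\star}\cM=\mu_\la$ for all $\la\in M$. Its support is not assumed to be compact.
\end{defn}

Let $C_f$ be the critical set of $f$ and $G:=\bigcup_{m,n\ge0}f^{-m}(f^n(C_f))$ its grand orbit.

\begin{defn}\label{DefMot}
A set $\cL\subset\cJ$ is a \emph{measurable holomorphic motion of the Julia sets} if $\cF(\cL)=\cL$ and
\begin{itemize}
\item[1)] the graphs of the elements of $\cL$ are pairwise disjoint;
\item[2)] these graphs avoid $G$;
\item[3)] $\mu_\la(p_\la(\cL))=1$ for all $\la\in M$;
\item[4)] each element of $\cL$ has exactly $d^k$ preimages under $\cF$ in $\cL$.
\end{itemize}
\end{defn}

We shall prove the following statement.

\begin{thm}[Berteloot--Bianchi]\label{Main}
Let $f$ be a holomorphic family of endomorphisms of $\Pj^k$ of degree $d\ge2$ over a connected complex manifold $M$. Suppose that the repelling $J$-cycles move holomorphically over $M$. Then $f$ has exactly one structural web $\cM$, and there is a measurable holomorphic motion $\cL$ of the Julia sets with $\cM(\cL)=1$.
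\end{thm}

This is \cite[Theorem 1.4]{BB}, where $M$ is simply connected; that assumption was observed to be unnecessary in \cite{BJX}. The original proof, which also appears in \cite{BBD}, has three stages. The pluriharmonicity of the sum of the Lyapunov exponents excludes Misiurewicz parameters, so that almost every graph avoids $G$. Choquet's theorem then provides an ergodic web. Finally, the natural extension of that web and the theorems of Kingman and Birkhoff give contracting inverse branches on tubes around the graphs, from which disjointness is deduced. The later treatments \cite{BBr,BBu,BJX} simplify or complete other parts of the stability theory, but still obtain the motion from the last two stages. Related results are due to Bianchi and Rakhimov \cite{BR} for other invariant measures, and to Berger and Dujardin \cite{BeDu} for polynomial automorphisms of $\C^2$.

The closest work to ours is that of Bianchi, Ji and Xie. By a Cauchy estimate, they show that two graphs of a compact invariant family cannot cross at a point where the dynamics expands every tangent vector \cite[Proposition 3.1]{BJX}. They deduce that, \emph{at a given parameter}, almost every point lies on a single graph of the web and has preimages which lift to the web. They also deduce that there is at most one compactly supported web \cite[Corollary 3.2 and Remark 5.1]{BJX}. This does not yet give disjoint graphs, since the exceptional set depends on the parameter and $M$ is uncountable.

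Our contribution consists of two observations. First, their criterion can be applied along almost every graph \emph{at all parameters at once}, because expansion at almost every parameter forces expansion at every parameter (Proposition \ref{PropAll}). Disjointness follows without ergodic webs, natural extensions or inverse branches. Second, this step only requires the \emph{forward} orbit of the graph to avoid $C_f$, which Hurwitz's theorem guarantees. Avoidance of the whole of $G$ then becomes a consequence of disjointness rather than a prerequisite, and the first stage disappears as well.

The individual tools come from earlier work, and we prove each of them in full. Proposition \ref{PropWeb} is the construction of \cite{BB} and \cite[Proposition 2.2]{BBD}. Lemma \ref{LemJet} is a slight variant of the criterion of \cite{BJX}, with the same proof, and we follow that paper in using it to lift preimages and to compare webs. Proposition \ref{PropAll} isolates, for a single graph, the plurisubharmonicity and determinant arguments of \cite[Section 3.2]{BB}.

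\section{From repelling cycles to holomorphic motions}

In this section we assume that the repelling $J$-cycles move holomorphically. We construct a web, give a condition under which graphs do not cross, and deduce Theorem \ref{Main}.

Norms of tangent maps refer to the Fubini--Study metric. A point $z\in\Pj^k$ is called \emph{expanding for $f_\la$} if all the maps $D_zf_\la^n$ are invertible and
\[
\limsup_{n\to\infty}\frac1n\ln\big\|(D_zf_\la^n)^{-1}\big\|<0 .
\]
From holomorphic dynamics we use only the following facts, each of which concerns a single map $f_\la$. The last two are the theorems of Briend and Duval \cite{BrDu}; see \cite[Section 1]{DS} for all three.
\begin{itemize}
\item[(F1)] The map $f_\la$ is a ramified covering of degree $d^k$, one has $f_\la^{-1}(J_\la)=J_\la$, and $\mu_\la$ gives no mass to proper algebraic subsets.
\item[(F2)] The Lyapunov exponents of $\mu_\la$ are positive, so that $\mu_\la$-almost every point is expanding for $f_\la$.
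\item[(F3)] The measures $d^{-kn}\sum_{z\in R_n(\la)}\delta_z$ converge weakly to $\mu_\la$.
\end{itemize}

\subsection{Existence of a structural web}

Let $\cK$ be the closure of $\bigcup_n\cR_n$ in $\cJ$.

\begin{prop}\label{PropWeb}
The set $\cK$ has the following properties.
\begin{itemize}
\item[1)] It is compact and $\cF(\cK)\subset\cK$.
\item[2)] It carries a structural web $\cM$, and $p_\la(\cK)=J_\la$ for all $\la\in M$.
\item[3)] For $\gamma\in\cK$, the graph $\Gamma_\gamma$ is either contained in $C_f$ or disjoint from $C_f$.
\end{itemize}
\end{prop}

\begin{proof}
1) By the implicit function theorem and the identity principle, at most one solution of $\cF^n\gamma=\gamma$ takes a given value in $R_n(\la)$ at $\la$. Hence $p_\la:\cR_n\to R_n(\la)$ is a bijection and, as $f_\la$ permutes $R_n(\la)$, the map $\cF$ permutes $\cR_n$. Thus $\cF(\cK)\subset\cK$.

Over a small coordinate ball $B\subset M$, lift $f$ to a holomorphic family of homogeneous polynomial maps $F_\la$ of $\C^{k+1}$ satisfying $c^{-1}\|x\|^d\le\|F_\la(x)\|\le c\|x\|^d$ for some $c\ge1$. Then $F_\la$ strictly increases the norm when $\|x\|>c$ and strictly decreases it when $0<\|x\|<c^{-1}$. Its nonzero periodic points therefore lie in $S:=\{c^{-1}\le\|x\|\le c\}$.

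Since $B$ is a ball, each $\rho\in\cR_n$ has a holomorphic lift $\tilde\rho:B\to\C^{k+1}\setminus\{0\}$, and $F_\la^n(\tilde\rho(\la))=e^{\varphi(\la)}\tilde\rho(\la)$ with $\varphi$ holomorphic. The values of the lift $e^{-\varphi/(d^n-1)}\tilde\rho$ are fixed by $F^n_\la$, so they lie in $S$. By Montel's theorem, $\bigcup_n\cR_n$ is normal on $B$. Normality being a local property, $\cK$ is compact.

2) The measures $\cM_n:=d^{-kn}\sum_{\rho\in\cR_n}\delta_\rho$ on $\cK$ are $\cF$-invariant, and $p_{\la\star}\cM_n\to\mu_\la$ for every $\la$ by (F3). In particular their masses tend to $1$. Any weak cluster value $\cM$ is then a structural web. The compact set $p_\la(\cK)\subset J_\la$ has full $\mu_\la$-measure, so it equals $J_\la$.

3) Write $\gamma=\lim_j\rho_j$ with $\rho_j\in\bigcup_n\cR_n$. Repelling periodic points are not critical so, in local charts, the Jacobian of $f_\la$ at $\rho_j(\la)$ is a nowhere vanishing holomorphic function of $\la$. By Hurwitz's theorem, the closed set $\{\la:(\la,\gamma(\la))\in C_f\}$ is also open. It is thus empty or equal to $M$.
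\end{proof}

\subsection{Graphs through expanding points}

For $x\in\Pj^k$, compose a unitary map sending $x$ to $[1:0:\dots:0]$ with the standard affine chart. This gives a chart $\psi_x$ from a ball $B_{\Pj^k}(x,r_0)$ onto the unit ball of $\C^k$, with $\psi_x(x)=0$. The radius $r_0$ does not depend on $x$, and the derivatives of $\psi_x$ and $\psi_x^{-1}$ are bounded uniformly in $x$.

Let $\cN$ be the set of $\gamma\in\cJ$ for which the sequence $(\cF^n\gamma)_n$ has a convergent subsequence. It contains $\cK$.

\begin{lem}[after Bianchi--Ji--Xie]\label{LemJet}
Let $\gamma\in\cK$ and $\gamma'\in\cN$ take the same value $x$ at $\la_0$. If $x$ is expanding for $f_{\la_0}$, then $\gamma=\gamma'$.
\end{lem}

\begin{proof}
Suppose that $\gamma\ne\gamma'$. Their germs at $\la_0$ are then different, and remain so on some holomorphic disc through $\la_0$. We restrict to this disc and use a coordinate $t$ in which $\la_0=0$. The maps $a:=\psi_x\circ\gamma$ and $b:=\psi_x\circ\gamma'$ satisfy
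\[
b(t)-a(t)=t^rv+O(t^{r+1})\qquad\text{with } r\ge1\text{ and } v\neq0 .
\]
Choose $n_j\to\infty$ such that both $\cF^{n_j}\gamma$ and $\cF^{n_j}\gamma'$ converge. The two limits have the same value $y$ at $0$. Hence there is $\epsilon>0$ such that, for all large $j$, the map
\[
\Delta_j:=\psi_y\circ\cF^{n_j}\gamma'-\psi_y\circ\cF^{n_j}\gamma
\]
is defined and bounded by $2$ on $\{|t|<\epsilon\}$. Fix such a $j$. The map $g_t(w):=\psi_y\circ f_t^{n_j}\circ\psi_x^{-1}(w)$ is holomorphic near $(t,w)=(0,0)$ and, as $t\to0$,
\[
\Delta_j(t)=g_t(b(t))-g_t(a(t))=\big(D_0g_0+O(t)\big)\big(b(t)-a(t)\big)=t^r\,D_0g_0(v)+O(t^{r+1}).
\]
Cauchy's inequality gives $\|D_0g_0(v)\|\le2\epsilon^{-r}$. Consequently $\|v\|\le C\,\|(D_xf_{\la_0}^{n_j})^{-1}\|$ with $C$ independent of $j$. The right-hand side tends to $0$ because $x$ is expanding, which contradicts $v\ne0$.
\end{proof}

The next result allows us to use this lemma at every point of a graph. It is proved in Section \ref{SecAll}. On $M$, ``almost every'' refers to a smooth volume form.

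\begin{prop}\label{PropAll}
Let $\gamma\in\cK$ be such that $\Gamma_{\cF^n\gamma}\cap C_f=\emptyset$ for all $n\ge0$. If $\gamma(\la)$ is expanding for $f_\la$ for almost every $\la\in M$, then this holds for every $\la\in M$.
\end{prop}

\subsection{Construction of the motion and uniqueness of the web}

We can now prove Theorem \ref{Main}. Let $\cM$ be the web given by Proposition \ref{PropWeb}, and set
\begin{align*}
E&:=\{(\la,z)\in(M\times\Pj^k)\setminus G\;:\;z\text{ is expanding for }f_\la\},\\
\cL&:=\{\gamma\in\cK\;:\;(\la,\gamma(\la))\in E\text{ for almost every }\la\in M\}.
\end{align*}

\smallskip
\noindent\emph{Step 1: $\cL$ is invariant and has full measure.}
The set $E$ is Borel. Since $f^{-1}(G)=G$ and $D_zf_\la$ is invertible outside $G$, the chain rule gives $f^{-1}(E)=E$. Therefore
\begin{equation}\label{Inv}
\text{for }\gamma\in\cK:\qquad\gamma\in\cL\iff\cF\gamma\in\cL .
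\end{equation}
Fix $\la$. The slice of $G$ over $\la$ is a countable union of algebraic hypersurfaces, so the slice of $E$ has full $\mu_\la$-measure by (F1) and (F2). As $p_{\la\star}\cM=\mu_\la$, we get $(\la,\gamma(\la))\in E$ for $\cM$-almost every $\gamma$. Tonelli's theorem, applied to the Borel set $\{(\gamma,\la)\in\cK\times M:(\la,\gamma(\la))\notin E\}$, now shows that $\cL$ is Borel and that $\cM(\cL)=1$.

\smallskip
\noindent\emph{Step 2: the graphs do not cross.}
Let $\gamma\in\cL$. Its graph meets $E$, so it is not contained in $C_f$. By Proposition \ref{PropWeb} it avoids $C_f$, and by \eqref{Inv} so do the graphs of all the $\cF^n\gamma$. Proposition \ref{PropAll} shows that $\gamma(\la)$ is expanding for every $\la$, and Lemma \ref{LemJet} yields
\begin{equation}\label{Disj}
\gamma\in\cL,\quad\gamma'\in\cN,\quad\Gamma_\gamma\cap\Gamma_{\gamma'}\ne\emptyset\quad\Longrightarrow\quad\gamma=\gamma' .
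\end{equation}
This contains property 1) of Definition \ref{DefMot}. In particular each $p_\la$ is injective on $\cL$.

By the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke}, a continuous map between Polish spaces sends a Borel set on which it is injective to a Borel set. So $p_\la(\cA)$ is Borel for every Borel set $\cA\subset\cL$. Property 3) follows, since $\mu_\la(p_\la(\cL))\ge\cM(\cL)=1$.

\smallskip
\noindent\emph{Step 3: preimages and the grand critical orbit.}
Let $\gamma\in\cL$, $\la\in M$ and $z\in f_\la^{-1}(\gamma(\la))$. Then $z\in J_\la$ by (F1), so $z=\sigma(\la)$ for some $\sigma\in\cK$. The graph of $\cF\sigma\in\cK$ meets $\Gamma_\gamma$ over $\la$. Hence $\cF\sigma=\gamma$ by \eqref{Disj}, and $\sigma\in\cL$ by \eqref{Inv}. Together with Step 2, this shows that
\begin{equation}\label{Bij}
p_\la:\{\sigma\in\cL:\cF\sigma=\gamma\}\longrightarrow f_\la^{-1}(\gamma(\la))\quad\text{is a bijection.}
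\end{equation}
By \eqref{Inv} and \eqref{Bij}, the set $\Lambda:=\bigcup_{\gamma\in\cL}\Gamma_\gamma$ satisfies $f^{-1}(\Lambda)=\Lambda$, so it is a union of grand orbits. It avoids $C_f$ by Step 2, and therefore avoids $G$. This is property 2). In particular $\gamma(\la)$ is not a critical value of $f_\la$, and the two sets in \eqref{Bij} have $d^k$ elements. This gives property 4) and $\cF(\cL)=\cL$.

\smallskip
\noindent\emph{Step 4: the web is unique.}
Let $\cM'$ be any structural web and fix $\la\in M$. Since $\cJ$ is a separable metric space, Poincar\'e's recurrence theorem shows that $\cM'$-almost every element of $\cJ$ is recurrent, and thus belongs to $\cN$. For a Borel set $\cA\subset\cL$ we have $p_\la^{-1}(p_\la(\cA))\cap\cN=\cA$ by \eqref{Disj}, whence
\[
\cM'(\cA)=\cM'\big(p_\la^{-1}(p_\la(\cA))\big)=\mu_\la(p_\la(\cA)).
\]
The same formula holds for $\cM$. The probability measures $\cM'$ and $\cM$ thus agree on the Borel subsets of $\cL$. As $\cM(\cL)=1$, they are equal. \qed

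\section{Propagation of expansion along a graph}\label{SecAll}

It remains to prove Proposition \ref{PropAll}. Once read in charts, it is the following statement about matrices.

\begin{lem}\label{LemMat}
Let $B\subset\C^m$ be an open ball centered at $\la_0$, let $C\ge1$, and let $A_n:B\to \mathrm{GL}_k(\C)$, $n\ge1$, be holomorphic maps with $\|A_n\|\le C^n$. Set $u_n:=\frac1n\ln\|A_n^{-1}\|$. If $\limsup_nu_n<0$ almost everywhere on $B$, then $\limsup_nu_n(\la_0)<0$.
\end{lem}

\begin{proof}
Let $s_1\le\dots\le s_k\le C^n$ be the singular values of $A_n$, so that $s_1=\|A_n^{-1}\|^{-1}$. Since $\det A_n$ does not vanish, the function
\[
h_n:=k\ln C-\frac1n\ln|\det A_n|=\sum_{i=1}^k\frac1n\ln\frac{C^n}{s_i}
\]
is harmonic on $B$. The $k$ terms of the sum are nonnegative and the largest is $u_n+\ln C$. Hence
\[
0\le u_n+\ln C\le h_n\le k\,(u_n+\ln C).
\]
By the last inequality, $(h_n)_n$ is bounded at any point where $\limsup_nu_n<0$. By Harnack's inequality it is then uniformly bounded on a smaller ball $B'\Subset B$ centered at $\la_0$, and so is $(u_n)_n$. Each $u_n$ is plurisubharmonic because $A_n^{-1}$ is holomorphic. The submean inequality and Fatou's lemma give
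\[
\limsup_nu_n(\la_0)\le\limsup_n\frac1{|B'|}\int_{B'}u_n\le\frac1{|B'|}\int_{B'}\limsup_nu_n<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropAll}]
Fix $\la_0\in M$ and set $x_n:=(\cF^n\gamma)(\la_0)$. The compact family $\cK$ is equicontinuous, so there is a coordinate ball $B\Subset M$ centered at $\la_0$ with $(\cF^n\gamma)(B)\subset B_{\Pj^k}(x_n,r_0)$ for all $n\ge0$. For $\la\in B$, let $A_n(\la)$ be the matrix of $D_{\gamma(\la)}f_\la^n$ in the charts $\psi_{x_0}$ and $\psi_{x_n}$. It depends holomorphically on $\la$, and it is invertible because the graphs $\Gamma_{\cF^j\gamma}$ avoid $C_f$.

The norm $\|D_zf_\la\|$ is bounded on $B\times\Pj^k$, and the charts distort norms by a uniformly bounded factor. Thus $\|A_n\|\le C^n$ for some $C\ge1$, and $\gamma(\la)$ is expanding for $f_\la$ exactly when $\limsup_n\frac1n\ln\|A_n(\la)^{-1}\|<0$. By Lemma \ref{LemMat}, the point $\gamma(\la_0)$ is expanding for $f_{\la_0}$.
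\end{proof}

\end{document}
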